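\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Rel}{\mathcal R}
\newcommand{\I}{\mathcal I}
\newcommand{\MI}{\operatorname{MI}}
\newcommand{\kl}{\operatorname{kl}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\risk}{\operatorname{risk}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\FDP}{\operatorname{FDP}}
\newcommand{\FNP}{\operatorname{FNP}}

\title{The exact price of privacy for identifying relevant dependencies in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

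\begin{document}
\maketitle

\begin{abstract}
We study how to report, under differential privacy, which of many associations exceed a given threshold. The standard methods either need a gap among the test statistics or add noise that grows like the square root of the number of discoveries. We determine what is necessary. For independent pairs, every distribution of effect sizes and every bounded loss, the smallest risk of a private procedure is asymptotically the value of an explicit convex program for a single coordinate. Without any gap, the optimal resolution is the square of that of the Gaussian mechanism, and we find its exact constant. For sparse signals we derive the sharp boundary of private discovery, including a setting in which all pairs of components are tested. It takes an all-or-nothing form. Privacy does not move the boundary if the best non-private rule makes fewer than about $n\rho$ errors, where $n$ is the sample size and $\rho$ the privacy budget. Otherwise no private procedure does better than guessing. Finally, we give a procedure for bounded $U$-statistics that controls the false discovery rate in finite samples under arbitrary dependence and attains the boundary adaptively.
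\end{abstract}

\section{Introduction}

Screening a large number of associations is a routine first step in genomics, neuroscience and the social sciences. Among many variables hardly any association is exactly zero, so one asks which of them exceed a threshold $\Delta$ of practical relevance. Let $\theta_1,\dots,\theta_p$ denote the associations, for instance all pairwise Kendall's $\tau$ coefficients of a $d$-dimensional vector. The object of interest is the \emph{relevant set}
\begin{equation}\label{eq:rel}
\Rel=\{j:\ |\theta_j|>\Delta\}.
\end{equation}
A long list of discoveries can reveal who took part in a study. It is therefore natural to require that the list be differentially private.

\citet{BDD} construct a private test for the hypothesis that $\Rel$ is empty. Their method searches for a gap in the ordered test statistics and releases the coordinates above it. They single out the private estimation of such index sets as the main difficulty, and they sketch a first approach to estimating $\Rel$ itself. Their work raises a general question. With a gap, a set of any size can be released almost for free. Without one, the standard tools pay a factor $\sqrt k$ for $k$ discoveries, which exceeds the sampling error once $k$ is much larger than $n$. Is the gap an artefact of the method? What is the best possible private procedure for a given configuration of effects?

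We answer both questions, for concentrated differential privacy with budget $\rho$. Our contributions are as follows.
\begin{itemize}
\item[(1)] For independent pairs we characterize the optimal private risk, for every distribution of effect sizes and every bounded loss (Theorem~\ref{thm:exact}). Randomized decisions made coordinate by coordinate are optimal among all procedures, and their only constraint is a budget of information. The result is asymptotically exact when neighboring data sets differ by a deletion. For replacements it is exact up to a factor four in $\rho$.
\item[(2)] When the effects fill an interval, so that there is no gap at all, the optimal resolution is of order $p/(\rho n^2)$, whereas the Gaussian mechanism gives $\sqrt{p/(\rho n^2)}$. We compute the exact constant (Corollary~\ref{cor:nogap}).
\item[(3)] For arbitrary bounded $U$-statistics we give a private procedure with finite-sample control of the false discovery rate. Its cost depends on the number of borderline statistics and not on the number of discoveries (Theorem~\ref{thm:alg} and Corollary~\ref{cor:power}).
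\item[(4)] For sparse signals we find the sharp boundary of private discovery (Theorem~\ref{thm:phase}). It shows that a near-gap is necessary. If more than about $n\rho$ statistics fall between the noise and the signals, every private procedure fails, even where non-private procedures recover almost all of $\Rel$.
\end{itemize}

\paragraph{Related work}
Relevant hypotheses for high-dimensional $U$-statistics were studied by \citet{BDH} without privacy. Private control of the false discovery rate goes back to \citet{DSZ}; see also \citet{XC}. These procedures select hypotheses one at a time, so their noise grows with the square root of the number of selections. \citet{SU} show that this factor is unavoidable in the worst case. \citet{CWZ} obtain minimax rates for private sparse estimation, \citet{GC} study private support recovery in sparse regression, and \citet{BDS} find phase transitions for support recovery under local privacy. The non-private phase diagram is due to \citet{GJWY} and \citet{JJ}; see \citet{AC} for false discovery rates. To our knowledge, neither the exact private risk nor the boundary in Theorem~\ref{thm:phase} was known.

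Several of our tools are established. That only borderline queries need to consume privacy is the idea behind \citet{BSU} and \citet{CL}. We use propose--test--release \citep{DL}, which \citet{ZW} combine with gaps. We also use smooth majorants of a local sensitivity \citep{NRS}, stable weights for atypical records in the spirit of \citet{BHS}, and R\'enyi bounds of limited order \citep{BDRS}. Privacy is known to limit mutual information \citep{CY,BS}, and Fisher information governs the optimal additive noise under many compositions \citep{Alg}. Our sparse lower bound is a tracing argument in the tradition of \citet{DSSUV}. Such arguments usually need a prior that spreads the parameters over an interval. Here the sampling noise takes that role, so two parameter values suffice.

\section{Background}

\subsection{Relevant hypotheses and $U$-statistics}
Let $X_1,\dots,X_n$ be independent and identically distributed records. Let $h=(h_1,\dots,h_p)$ be a symmetric kernel of order $r\le n$ with $|h_j|\le1$, and put
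\[
\theta=\E\,h(X_1,\dots,X_r),\qquad U=\binom nr^{-1}\sum_{i_1<\dots<i_r}h(X_{i_1},\dots,X_{i_r}).
\]
Kendall's $\tau$ has order two. The \emph{sign correlation} of two components of $x\in\{-1,1\}^d$ has order one, with kernel $x_ux_{u'}$. If balanced signs are perturbed by small independent continuous noise, their Kendall's $\tau$ is half their sign correlation. Lower bounds for the sign correlation therefore carry over to Kendall's $\tau$.

We test $H_{0,j}:|\theta_j|\le\Delta$ for $j=1,\dots,p$. An estimate $\hat\Rel$ of \eqref{eq:rel} has the error proportions
\[
\FDP=\frac{|\hat\Rel\setminus\Rel|}{|\hat\Rel|\vee1},\qquad \FNP=\frac{|\Rel\setminus\hat\Rel|}{|\Rel|\vee 1}.
\]
Write $\kl(u,t)\ge(u-t)^2/2$ for the Kullback--Leibler divergence between random signs with means $u$ and $t$. By \citet[Theorem 1 and Section 5a]{Hoe},
\begin{equation}\label{eq:hoe}
\PR(U_j\ge u)\le\exp\{-\lfloor n/r\rfloor\kl(u,\theta_j)\}\qquad(\theta_j\le u\le1),
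\end{equation}
and the same holds for the lower tail.

\subsection{Differential privacy}
Two data sets are \emph{replacement neighbors} if they differ in one record, as in \citet{BDD}. They are \emph{deletion neighbors} if one arises from the other by overwriting a record with a blank. A kernel with a blank argument is set to zero. We put $\kappa=4$ for replacement and $\kappa=1$ for deletion. Unless stated otherwise, our results hold for both notions. Let $D_\alpha$ denote the R\'enyi divergence of order $\alpha$.

\begin{definition}[approximate zCDP, \citealp{BS}]\label{def:dp}
Two laws $P,Q$ are \emph{$(\rho,\delta)$-close} if $P=(1-\delta)P'+\delta P''$ and $Q=(1-\delta)Q'+\delta Q''$ for laws $P',P'',Q',Q''$ with
\[
D_\alpha(P',Q')\vee D_\alpha(Q',P')\le\rho\alpha\quad\text{for all }\alpha>1.
\]
A procedure is \emph{$(\rho,\delta)$-private} if its output laws on any two neighbors are $(\rho,\delta)$-close.
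\end{definition}

We use the following facts from \citet{BS}. R\'enyi divergences are nondecreasing in $\alpha$, do not increase under post-processing, and their bounds add under adaptive composition. If the likelihood ratio of two laws lies in $[e^{-\epsilon},e^{\epsilon}]$, then $D_\alpha\le\alpha\epsilon^2/2$. For normal laws with covariance $\sigma^2I$ and means $x,x'$ one has $D_\alpha=\alpha\|x-x'\|_2^2/(2\sigma^2)$. Throughout,
\[
0<\rho\le1,\qquad 0<\delta\le\sqrt\rho/4,\qquad \ell=\log(4n^2p/\delta).
\]

\section{Baseline methodology}

Three methods are commonly used to estimate $\Rel$ privately. We compare their noise with the sampling error $n^{-1/2}$ and ignore logarithms.

The Gaussian mechanism perturbs every $U_j$ by noise of size $\sqrt{p/\rho}/n$. The sparse vector technique and repeated private selection pay only for the $k$ reported coordinates and need noise of size $\sqrt{k/\rho}/n$. This dominates the sampling error when $k\gg n\rho$. Propose--test--release does not depend on $k$. It releases all coordinates above an interval of length about $1/(n\sqrt\rho)$ that contains no statistic, and it releases nothing if there is no such interval.

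The first two methods charge for decisions that no single record could change. The third refuses to make even one decision that a record could change. The optimal procedure lies between them, and to find it we must measure how much each decision reveals.

\section{Relevant set estimation: the exact balance between privacy and accuracy}

\subsection{A formula for the optimal risk}
Let $\Pi$ be a distribution on $[-b,b]$ with $b<1$, and draw $\theta_1,\dots,\theta_p$ independently from $\Pi$. Given these values, the records $Y_1,\dots,Y_n\in\{-1,1\}^p$ have independent entries with $\E Y_{ij}=\theta_j$. One may think of $Y_{ij}$ as the product of two balanced signs forming the $j$th of $p$ independent pairs.

Let $\mathcal A$ be a finite set of actions and $L:[-b,b]\times\mathcal A\to[0,1]$ a measurable loss. This covers testing, deciding signs, and grading effects as small, medium or large. Define
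\[
\OPT(\rho,\delta)=\inf\sum_{j=1}^p\E\,L(\theta_j,A_j),
\]
where the infimum runs over all $(\rho,\delta)$-private procedures with output $A\in\mathcal A^p$.

Now consider a single coordinate with $\theta\sim\Pi$. Write the sum of its $n$ observations as $S=S'+Y$, where $Y$ is the last observation. A \emph{rule} $\psi$ assigns to each possible value $s$ of $S$ a probability vector $\psi(s)$ on $\mathcal A$. For an action $A$ drawn from $\psi(S)$, put
\[
\risk(\psi)=\E\,L(\theta,A),\qquad \I(\psi)=\MI(Y;A\mid S',\theta).
\]
The conditional mutual information $\I(\psi)$ measures what one decision reveals about one observation. It is convex in $\psi$, and the risk is linear. Hence
\begin{equation}\label{eq:V}
V(\rho)=\min\{\,p\risk(\psi):\ p\,\I(\psi)\le\rho\,\}
\end{equation}
is a convex program in $(n+1)|\mathcal A|$ variables.

\begin{theorem}\label{thm:exact}
The following hold for all $\Pi$, $\mathcal A$ and $L$.
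\begin{itemize}
\item[(1)] $\OPT(\rho,\delta)\ge V(\rho+2\delta p)$.
\item[(2)] For each $\eta\in(0,1)$ there is a constant $C=C(\eta,b)$ such that $n\rho\ge C\ell^4$ implies
\[
\OPT(\rho,\delta)\le(1+\eta)\,V\big((1-\eta)\rho/\kappa\big)+\delta .
\]
\end{itemize}
\end{theorem}

For deletion neighbors with $\delta=o(\rho/p)$ and $\ell^4=o(n\rho)$, the two bounds agree up to factors $1+o(1)$ in the risk and in the budget, apart from the additive $\delta$. The prior may depend arbitrarily on $n$ and $p$, so the theorem covers sparse and dense problems alike.

A rule spends information only where it changes. If $\mathcal A=\{0,1\}$ and the reporting probability $\psi$ varies slowly, then $\I(\psi)$ is close to $\frac12\E[(1-\theta^2)\psi'(S)^2/\{\psi(S)(1-\psi(S))\}]$. The optimal rule thus prefers to rise from zero to one where few statistics lie. Our first application has no such region.

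\begin{corollary}\label{cor:nogap}
Fix $0<\Delta<b<1$. Let $\Pi$ be uniform on $[-b,b]$, and let the loss count the hypotheses $H_{0,j}$ that are decided wrongly. Suppose that $n\to\infty$, $\rho n^{3/2}\ll p\ll\rho n^2$, $\delta=o(\rho/p)$ and $\ell^4=o(n\rho)$. Then, for deletion neighbors,
\[
\OPT(\rho,\delta)=\big(12-8\sqrt2+o(1)\big)\,(1-\Delta^2)\,\frac{p^2}{b^2\rho n^2}.
\]
For replacement neighbors $\OPT(\rho,\delta)$ has the same order.
\end{corollary}

The optimal fraction of errors is of order $p/(\rho n^2)$. Thresholding the output of the Gaussian mechanism gives the square root of this quantity. The optimal fraction reaches the sampling error only at $p\asymp\rho n^{3/2}$, whereas the Gaussian mechanism reaches it at $p\asymp\rho n$.

\subsection{A private procedure under arbitrary dependence}
The procedure behind Theorem~\ref{thm:exact} depends on $\Pi$ and is not designed for fast computation. We now give a polynomial-time procedure for arbitrary kernels and distributions. It searches for a thinly populated window and adds noise on the scale of that window.

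The statistics $T_j=n|U_j|/(2r)$ change by at most one between neighbors. Let $G$ be a nonincreasing function with $\PR(T_j\ge t)\le G(t)$ under $H_{0,j}$. By \eqref{eq:hoe} we may, and do, take
\[
G(t)=2\exp\{-\lfloor n/r\rfloor\kl(2rt/n,\Delta)\}\qquad(\Delta\le 2rt/n\le1),
\]
with $G=2$ below this range and $G=0$ above it. Fix a level $q\in(0,1)$ and put $H_p=\sum_{i\le p}1/i$. A \emph{window} is a pair of integers $0\le t<t'\le n$. Its \emph{score} is the largest $m\in\{1,\dots,n\}$ such that
\begin{align}
\#\{j:\ t-m<T_j<t'+m\}&\le\rho\,(t'-t)^2/(8\ell),\label{eq:W1}\\
\#\{j:\ T_j\ge t'+m\}&\ge pH_pG(t)/q,\label{eq:W2}
\end{align}
and it is zero if there is no such $m$. Put $m_0=\lceil16\ell/\sqrt\rho\,\rceil$.

\begin{algo}[private window procedure]\label{alg}\
\begin{enumerate}
\item Add Laplace noise of scale $4/\sqrt\rho$ to $m_0$, and independent Laplace noise of scale $8/\sqrt\rho$ to each score. Go through the windows in order of increasing $t'$. Select the first one whose noisy score is at least the noisy value of $m_0$. If there is none, return $\hat\Rel=\emptyset$.
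\item For the selected window, clip each $T_j$ to $[t,t']$ and add independent normal noise with mean zero and variance $(t'-t)^2/(8\ell)$. Return the set $\hat\Rel$ of those $j$ for which the result exceeds $(t+t')/2$.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thm:alg}
For every kernel and every distribution of the records:
\begin{itemize}
\item[(1)] Algorithm~\ref{alg} is $(\rho,\delta)$-private.
\item[(2)] $\E\FDP\le q+\delta$.
\item[(3)] Given the data, the following holds with probability at least $1-\delta$. For every window $(t,t')$ with score at least $2m_0$, the set $\hat\Rel$ contains all $j$ with $T_j\ge t'$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:power}
Let $q\ge\delta$. There is a constant $C=C(r)$ such that, whenever
\[
w\ge C\Big(\sqrt{\frac\ell n}+\frac{\ell}{n\sqrt\rho}\Big)\quad\text{and}\quad \#\{j:\Delta<|\theta_j|\le\Delta+4w\}\le\frac{\rho n^2w^2}{C\ell},
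\]
Algorithm~\ref{alg} reports all $j$ with $|\theta_j|>\Delta+4w$ with probability at least $1-2\delta$.
\end{corollary}

Suppose that at most $k$ associations exceed some $\Delta_0\le\Delta$ in absolute value. The second condition then holds for $w\gtrsim\sqrt{k\ell/\rho}/n$, which recovers the baseline rate without knowledge of $k$. For most thresholds much more is true. By the Hardy--Littlewood maximal inequality, all $\Delta\ge\Delta_0$ outside a set of Lebesgue measure $\varepsilon$ satisfy $\#\{j:\Delta<|\theta_j|\le\Delta+x\}\le2kx/\varepsilon$ for every $x>0$. For these thresholds $w\gtrsim k\ell/(\varepsilon\rho n^2)$ suffices. The squared rate of Corollary~\ref{cor:nogap} is therefore available, up to a logarithm, for Kendall's $\tau$ under arbitrary dependence.

\subsection{Statistical guarantees for sparse signals}
Let $r=1$ and $p\to\infty$, and let $\Delta\ge0$ stay bounded away from one. For fixed $\beta\in(0,1)$ and $\lambda>0$ assume
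\[
k=p^{1-\beta},\qquad n\rho=p^{\lambda+o(1)},\qquad \delta\le1/n,\qquad \ell=O(\log p).
\]
Put $v=\{2(1-\Delta^2)\log p/n\}^{1/2}$. For $\gamma>0$, let $\mathcal P_\gamma$ be the class of distributions for which between $k/2$ and $2k$ coordinates satisfy $|\theta_j|\ge\Delta+\sqrt\gamma\,v$, and all others satisfy $|\theta_j|\le\Delta$. Without privacy, the boundary for driving both error proportions to zero is $\gamma=\beta$. Define
\[
\gamma^*=\begin{cases}\beta,&\lambda\ge1-\beta,\\[2pt] \big(\sqrt{1-\lambda}+\sqrt{1-\lambda-\beta}\,\big)^2,&\lambda<1-\beta.\end{cases}
\]

\begin{theorem}\label{thm:phase}\
\begin{itemize}
\item[(1)] If $\gamma>\gamma^*$, then for every kernel Algorithm~\ref{alg} with $q=1/\log p$ satisfies
\[
\sup_{\mathcal P_\gamma}\E[\FDP+\FNP]\to0 .
\]
\item[(2)] If $\gamma<\gamma^*$, then every sequence of $(\rho,\delta)$-private procedures satisfies
\[
\liminf\ \sup_{\mathcal P_\gamma}\E[\FDP+\FNP]\ge1
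\]
for the sign correlations in each of the following settings:
\begin{itemize}
\item[(a)] $p$ disjoint pairs of components;
\item[(b)] all $p=d(d-1)/2$ pairs of $d$ components, with $\Delta=n^{-1/2}$ and $\beta>(1-\lambda)/2$.
\end{itemize}
\end{itemize}
\end{theorem}

The boundary has a simple interpretation. In the Gaussian version of this problem with $\gamma>\beta$, the best non-private rule makes $p^{e+o(1)}$ errors, where $e=1-(\gamma+\beta)^2/(4\gamma)$ \citep{GJWY,JJ}. For $\gamma>\beta$ the condition $\gamma>\gamma^*$ is equivalent to $e<\lambda$. Thus private recovery is possible if the unavoidable errors number fewer than $n\rho$, and impossible if they number more, up to factors $p^{o(1)}$. In the second case the proof shows more. Under a least favorable prior, a relevant pair is no more likely to be reported than an irrelevant one, up to an additive $o(1)$.

As an example, let $d=n$, $\rho=1$ and $\beta=0.3$, so that $\lambda=1/2$. The non-private boundary is $\gamma=0.3$ and the private boundary is $\gamma^*\approx1.33$. For independent statistics, an empty gap between nulls and signals requires $\gamma>(1+\sqrt{1-\beta})^2\approx3.37$. Methods with noise $\sqrt{k/\rho}/n$ require $\gamma$ to grow polynomially in $p$.

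\section{Conclusions}

The price of privacy in large-scale testing is set by the decisions that are in doubt. For independent pairs this statement is exact, in the form of the convex program \eqref{eq:V}. A gap among the statistics is more than is needed. Without one, the resolution can still be far better than that of additive noise. For sparse signals, however, a window with at most about $n\rho$ statistics is indispensable.

Some questions remain open. We do not close the factor four in Theorem~\ref{thm:exact} for replacement neighbors, and we have no exact formula for dependent statistics. The constant in Theorem~\ref{thm:phase} is sharp for sign correlations. For Kendall's $\tau$ our results give the order of the boundary, and a sharp constant would need a null bound that adapts to the variance. We have not tuned the constants in Algorithm~\ref{alg} or studied it by simulation.

\appendix
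\section{Proofs of privacy statements}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:trunc}
Let $P,Q$ be laws on a finite set with $D_\alpha(P,Q)\vee D_\alpha(Q,P)\le\rho_1\alpha$ for $1<\alpha\le\alpha_0$, where $\alpha_0\ge2$. Suppose that $\zeta=2\exp(-\rho_1\alpha_0^2/16)\le1/2$. Then $P$ and $Q$ are $((1+\eta)(\rho_1+2\zeta/\eta),\zeta)$-close for every $\eta\in(0,1]$.
\end{lemma}

\begin{proof}
Put $\Lambda=\log(dP/dQ)$ and $E=\{|\Lambda|\le\rho_1\alpha_0\}$. Markov's inequality with $\alpha=(\alpha_0+1)/2$ gives
\[
P(\Lambda>\rho_1\alpha_0)\le\exp\{-\rho_1(\alpha_0-1)^2/4\}\le\zeta/2 .
\]
Likewise $P(\Lambda<-\rho_1\alpha_0)\le Q(\Lambda<-\rho_1\alpha_0)\le\zeta/2$. By symmetry both laws give $E$ probability at least $1-\zeta$. Let $P',Q'$ be the laws conditioned on $E$. For $1+\eta\le\alpha\le\alpha_0$,
\[
D_\alpha(P',Q')\le\rho_1\alpha-\frac{\alpha}{\alpha-1}\log P(E)\le\alpha(\rho_1+2\zeta/\eta).
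\]
Monotonicity in $\alpha$ covers $\alpha<1+\eta$. For $\alpha>\alpha_0$ use $\log(dP'/dQ')\le\rho_1\alpha_0+2\zeta$. The other direction is symmetric.
\end{proof}

\begin{lemma}\label{lem:leak}
Fix all records but one, let the remaining record $X$ be random, and let $A$ be the output of a $(\rho,\delta)$-private procedure.
\begin{itemize}
\item[(1)] If $X\in\{-1,1\}^p$, then $\MI(X;A)\le\rho+2\delta p$.
\item[(2)] If $A\in\{0,1\}^p$ and $h(X)\in[-1,1]^p$ has mean $\theta$ and covariance at most $8I$, then for every $g\in\R^p$
\[
\E\sum_jg_jA_j\{h_j(X)-\theta_j\}\le8\sqrt\rho\,\|g\|_2+4\delta\|g\|_1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_x$ be the output law when $X=x$. Let $Q$ be the output law when $X$ is deleted or replaced by a fixed record, according to the notion of neighbors. Decompose $P_x$ and $Q$ as in Definition~\ref{def:dp}, with main parts $P'_x$ and $Q'_x$. Note that $Q\ge(1-\delta)Q_x'$.

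(1) We have $D_1(P'_x,Q)\le\rho-\log(1-\delta)$. The indicator of the mixture component is independent of $X$. Revealing it gives
\[
\MI(X;A)\le(1-\delta)\{\rho-\log(1-\delta)\}+\delta p\log2\le\rho+2\delta p .
\]

(2) Let $W_x=\sum_jg_jA_j\{h_j(x)-\theta_j\}$, so that $|W_x|\le2\|g\|_1$. Since $\chi^2(P'_x,Q'_x)\le e^{2\rho}-1$, the Cauchy--Schwarz inequality yields
\[
\E_{P_x}W_x-\E_QW_x\le\{(e^{2\rho}-1)\E_QW_x^2\}^{1/2}+4\delta\|g\|_1 .
\]
Now average over $x$. As $Q$ does not depend on $x$, the average of $\E_QW_x$ is zero and that of $\E_QW_x^2$ is at most $8\|g\|_2^2$. Finally, $e^{2\rho}-1\le8\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}(1)}
If \eqref{eq:W1} and \eqref{eq:W2} hold for some $m\ge2$, they hold for $m-1$ on every neighbor. Each score therefore has sensitivity one. Step~1 is the AboveThreshold algorithm, and it is $\epsilon$-differentially private with $\epsilon=\sqrt\rho/2$ \citep[Theorem 3.23]{DR}.

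Let $\mathcal E$ be the event that all Laplace variables are smaller than $m_0/2$, and all normal variables smaller than $(t'-t)/2$, in absolute value. Then
\begin{equation}\label{eq:good}
\PR(\mathcal E^c)\le(n^2+1+2p)e^{-\ell}\le\delta .
\end{equation}
On $\mathcal E$ a selected window has positive score.

Fix two neighbors and condition on not selecting a window whose score is zero for both. This event has probability at least $1-\delta$ under either data set. The conditional laws of Step~1 have likelihood ratio within $e^{\pm(\epsilon+2\delta)}$, and $\epsilon+2\delta\le\sqrt\rho$. Their R\'enyi divergences are thus at most $\alpha\rho/2$.

Suppose the selected window has positive score for one of the two data sets. By \eqref{eq:W1}, at most $\rho(t'-t)^2/(8\ell)$ clipped statistics differ between them, each by at most one. Step~2 therefore adds at most $\alpha\rho/2$. \qed

\section{Statistical guarantees}

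Both lower bounds use the following observation. Suppose that $h$ has order one and takes values in $\{-1,1\}^p$. Let $I$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and put
\[
S_j=\sum_ih_j(X_i),\qquad Y_j=h_j(X_I),\qquad S'_j=S_j-Y_j .
\]
Given the parameters, the data and the output $A$, the sign $Y_j$ has mean $S_j/n$. Hence
\begin{equation}\label{eq:exch}
Y_j\text{ is independent of the parameters and of }A,\text{ given }S_j .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:exact}(1)}
Here $h$ is the identity. For a private procedure define the rules $\psi^j_a(s)=\PR(A_j=a\mid S_j=s)$. Given $S_j$, the whole data set is independent of $\theta_j$. The risk of the procedure is therefore $\sum_j\risk(\psi^j)$. By \eqref{eq:exch}, the law of $A_j$ given $(\theta_j,S_j',Y_j)$ is $\psi^j(S'_j+Y_j)$.

Let $Z$ consist of $I$, all parameters and all records except the $I$th. Given $Z$, the signs $Y_1,\dots,Y_p$ are independent, and the law of $Y_j$ depends only on $\theta_j$. Lemma~\ref{lem:leak}(1) gives
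\[
\rho+2\delta p\ge\MI(Y_1,\dots,Y_p;A\mid Z)\ge\sum_j\MI(Y_j;A\mid Z)\ge\sum_j\MI(Y_j;A_j\mid S_j',\theta_j)=\sum_j\I(\psi^j).
\]
By convexity, the rule $p^{-1}\sum_j\psi^j$ is feasible for $V(\rho+2\delta p)$. Its value in \eqref{eq:V} is the risk of the procedure. \qed

\subsection{Proof of Theorem~\ref{thm:exact}(2)}
Let $\eta$ be small and let $\psi$ be a rule with $p\,\I(\psi)\le\rho$. We construct a $((1+O(\eta))\kappa\rho,\delta)$-private procedure with risk at most $(1+\eta)p\risk(\psi)+\delta$. The assertion follows by rescaling $\rho$ and $\eta$. Constants in $O(\cdot)$ depend only on $b$. Put
\[
m=\big\lceil4\sqrt{\ell/(\eta\rho)}\,\big\rceil,\qquad \nu=\eta^2/m .
\]
For large $C$ we have $m/n\le\eta^2$ and $pe^{-\ell}\le\eta^2\rho$. Call a nonnegative function $f$ on $\R$ \emph{slow} if $f(x)\le e^{\nu|x-y|}f(y)$ for all $x,y$.

\paragraph{Step 1: smoothing the rule.}
Extend $\psi$ to $\R$ by giving it the value $\psi(s)$ on the cell $(s-1,s+1]$, and by keeping it constant beyond the two ends. Drop actions that are never used. Let $M_t(\psi,y)$ be the mutual information between a sign $Y$ with mean $t$ and an action drawn from $\psi(y+Y)$. Then $\I(\psi)=\E M_\theta(\psi,S')$, and $M_t(\psi,\cdot)$ is constant on the cells centered at the lattice points of $S'$.

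Let $Z$ have density $\frac\nu2e^{-\nu|z|}$ and let $W$ be uniform on $[-1,1]$, independently. Define $\tilde\psi(x)=\E\psi(x+Z)$ and $\phi(x)=\E\tilde\psi(x+W)$. The coordinates of both functions are slow, and $2\phi'(x)=\tilde\psi(x+1)-\tilde\psi(x-1)$. The Fisher information $\mathcal F=\sum_a\phi_a'^2/\phi_a$ is therefore at most $\nu^2$. For likelihood ratios $e^{O(\nu)}$, the Kullback--Leibler divergence is $\frac12+O(\nu)$ times the $\chi^2$ divergence. This gives
\begin{equation}\label{eq:local}
M_t(\tilde\psi,x)=\big(\tfrac12+O(\nu)\big)(1-t^2)\,\mathcal F(x).
\end{equation}
By convexity $M_t(\tilde\psi,x)\le\E M_t(\psi,x+Z)$, and the right side is slow in $x$. Let $F(x)=\sup_y\mathcal F(y)e^{-\nu|x-y|}$ be the smallest slow majorant of $\mathcal F$. It follows that
\begin{equation}\label{eq:major}
F\le\nu^2,\qquad(1-t^2)F(x)\le(2+O(\nu))\,\E M_t(\psi,x+Z)\quad\text{for }|t|\le b .
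\end{equation}

\paragraph{Step 2: smoothing costs little.}
Let $T$ be $S$ or $S'$, and let $Z^*$ be $Z$ or $Z+W$. Let $u:\R\to[0,1]$ be constant on the cells centered at the lattice points of $T$. We claim that, for every fixed $\theta$,
\begin{equation}\label{eq:jitter}
\E_\theta u(S+Z^*)\le(1+\eta)\E_\theta u(T)+3e^{-2\ell}.
\end{equation}
Outside an event of probability $3e^{-2\ell}$ we have $|S-n\theta|\le2\sqrt{n\ell}$ and $|Z^*|\le2\ell/\nu+1$. For $|s-n\theta|\le3\sqrt{n\ell}$, both ratios
\[
\frac{\PR_\theta(S=s+2)}{\PR_\theta(S=s)}=\frac{(n-s)(1+\theta)}{(n+s+2)(1-\theta)},\qquad
\frac{\PR_\theta(S'=s-1)}{\PR_\theta(S=s)}=\frac{1+s/n}{1+\theta}
\]
equal $\exp\{O(\sqrt{\ell/n})\}$. Over a distance $2\ell/\nu+2$ they accumulate to $\exp\{O(\ell^2\eta^{-5/2}(n\rho)^{-1/2})\}$, which is at most $1+\eta$ for large $C$.

Thus, if $S=s$ and $s+Z^*$ lies in the cell $\mathcal C$ with center $s^*$, then $\PR_\theta(S=s)\le(1+\eta)\PR_\theta(T=s^*)$, unless the exceptional event occurs. The sets $\mathcal C-s$ are disjoint as $s$ runs through the lattice of $S$, so $\sum_s\PR(s+Z^*\in\mathcal C)\le1$. Summing over the cells proves \eqref{eq:jitter}. Together with \eqref{eq:major} this yields
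\begin{equation}\label{eq:cons}
\risk(\phi)\le(1+\eta)\risk(\psi)+3e^{-2\ell},\qquad p\,\E[(1-\theta^2)F(S)]\le(2+O(\eta))\rho .
\end{equation}

\paragraph{Step 3: down-weighting atypical records.}
For a data set, let $\bar Y$ be the mean of its non-blank records, and define the seminorm
\[
\|y\|^2=\sum_jF(n\bar Y_j)\,y_j^2 .
\]
Under the model, $\E\|Y_i-\bar Y\|^2=p\,\E[F(S)(1-S^2/n^2)]$. We have $|S/n-\theta|\le\eta$ outside probability $2e^{-2\ell}$. By \eqref{eq:cons}, the expectation is thus at most $(2+O(\eta))\rho$. Similarly $\E\|\mathbf 1\|^2=O(\rho)$, where $\mathbf 1=(1,\dots,1)$.

Both squared seminorms are sums of $p$ independent terms in $[0,4\nu^2]$, and $\eta^2\rho/\nu^2\ge16\ell/\eta^3$. By Bernstein's inequality, each exceeds its mean by $\eta\rho$ with probability at most $e^{-\ell}$. Hence there is a constant $c=c(b)$ such that, with $B=(2+c\eta)\rho$, the data are \emph{typical} with probability at least $1-(n+1)e^{-\ell}$. Typical means that there are no blanks, $\|Y_i-\bar Y\|^2\le B$ for all $i$, and $\|\mathbf 1\|^2\le c\rho$.

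Let $\chi$ equal one on $[0,1+\eta]$, vanish on $[1+2\eta,\infty)$ and be linear in between. With sums over non-blank records, put
\[
\omega_i=\chi\big(\|Y_i-\bar Y\|/\sqrt B\big),\qquad \tilde S=n\bar Y-\sum_i(1-\omega_i)(Y_i-\bar Y).
\]
Call a data set \emph{good} if it has at most $m$ blanks, at most $m$ weights below one, and $\|\mathbf 1\|^2\le2c\rho$.

As long as half of the records are non-blank, changing one record moves each $\bar Y_j$ by $O(1/n)$. It then changes the seminorm by a factor $e^{O(\nu)}$, because $F$ is slow. Since $m\nu=\eta^2$ and $m/n\le\eta^2$, a typical data set remains good after any $m$ changes: the unchanged records keep weight one.

Now consider two good neighbors that differ at position $i_0$, and mark the second by primes. For every other record, $\|Y_i-\bar Y\|\le2\|\mathbf 1\|=O(\sqrt B)$. Its weight therefore changes by $O(\nu/\eta)$, and at most $2m$ weights change at all. Moreover, $n(\bar Y-\bar Y')$ equals $(Y_{i_0}-\bar Y)-(Y'_{i_0}-\bar Y')$ up to $O(m/n)$ in each coordinate, where the term of a blank is omitted. With the same convention,
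\[
\tilde S-\tilde S'=\omega_{i_0}(Y_{i_0}-\bar Y)-\omega'_{i_0}(Y'_{i_0}-\bar Y')+e,\qquad \|e\|_\infty=O(m/n+m\nu/\eta)=O(\eta).
\]
Each weighted term has seminorm at most $(1+O(\eta))\sqrt B$, and there are $\sqrt\kappa$ of them. Also $\|e\|=O(\eta\sqrt\rho)$. Finally $\|\tilde S-n\bar Y\|_\infty\le2m$, so $F(\tilde S_j)\le e^{2\eta^2}F(n\bar Y_j)$. We conclude that
\begin{equation}\label{eq:sens}
\|\tilde S-\tilde S'\|_\infty\le5,\qquad\sum_jF(\tilde S_j)(\tilde S_j-\tilde S_j')^2\le(2+O(\eta))\kappa\rho .
\end{equation}

\paragraph{Step 4: the procedure.}
Compute the smallest number of records that must be changed to obtain a data set that is not good. This number has sensitivity one. Add normal noise with variance $1/(2\eta\rho)$. If the result is at least $m/2$ and the data set is good, draw the actions $A_j\sim\phi(\tilde S_j)$ independently. Otherwise output a fixed vector. The noise exceeds $m/2-1\ge m/4$ with probability at most $e^{-\ell}$.

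If one of two neighbors is not good, both produce the fixed vector with probability at least $1-\delta$. Their output laws are then $(0,\delta)$-close.

Suppose that both are good. For $|x-x'|\le5$, the likelihood ratio of $\phi(x)$ and $\phi(x')$ lies within $e^{\pm5\nu}$. A second-order Taylor expansion of $z\mapsto z^\alpha$ at one, followed by the Cauchy--Schwarz inequality, gives
\[
D_\alpha(\phi(x),\phi(x'))\le\frac\alpha2e^{5\nu\alpha}\chi^2(\phi(x),\phi(x'))\le\frac\alpha2e^{O(\nu\alpha)}F(x)(x-x')^2 .
\]
The same bound holds in the other direction. The noisy test contributes $\alpha\eta\rho$. By \eqref{eq:sens}, the output laws have divergences at most $\alpha\rho_1$ for $1<\alpha\le\alpha_0=m/\eta$, where $\rho\le\rho_1\le(1+O(\eta))\kappa\rho$. In Lemma~\ref{lem:trunc} we then have $\zeta\le e^{-\ell}\le\min\{\delta,\eta^2\rho\}$. This proves privacy.

With probability at least $1-(n+2)e^{-\ell}$, the data are typical and the test passes. In that case $\tilde S=(S_1,\dots,S_p)$, and the procedure applies the rule $\phi$. By \eqref{eq:cons}, its risk is at most $(1+\eta)p\risk(\psi)+(n+5)pe^{-\ell}$. The last term is at most $\delta$. \qed

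\subsection{Proof of Corollary~\ref{cor:nogap}}
Put $K=p/b$ and $w=K/(\rho n^2)$, so that $n^{-1/2}\ll w\ll1$. By Theorem~\ref{thm:exact} it suffices to show
\[
V(\rho)=\big(12-8\sqrt2+o(1)\big)(1-\Delta^2)Kw .
\]
The additive $\delta$ is negligible because $Kw\to\infty$. We identify a rule with its reporting probability. By the beta integral, every value $s$ of $S$ or $S'$ has probability at most $1/(bn)$, with asymptotic equality when $|s|/n\to\Delta$. Given such a value, $\theta$ lies within $O_\PR(n^{-1/2})$ of $s/n$.

\emph{Upper bound.} Let $\Psi(x)=\operatorname{sech}^2(x-\log(1+\sqrt2))$ for $x\le0$, and $\Psi(x)=1-\Psi(-x)$ for $x>0$. Then
\[
\frac{\Psi'^2}{\Psi(1-\Psi)}=4\min(\Psi,1-\Psi),\qquad\int\min(\Psi,1-\Psi)=2-\sqrt2 .
\]
Take $\psi(s)=\Psi\{(|s|/n-\Delta)/(cw)\}$ with $c=2(2-\sqrt2)(1-\Delta^2)(1+\eta)$. The logarithms of $\Psi$ and $1-\Psi$ are Lipschitz, so the expansion \eqref{eq:local} applies. Convergence of Riemann sums gives
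\[
p\,\I(\psi)=(1+o(1))\frac{K(1-\Delta^2)\,4(2-\sqrt2)}{2n^2cw}=(1+o(1))\frac{\rho}{1+\eta}.
\]
The values $|S|/n$ and $|\theta|$ lie on opposite sides of $\Delta$ with probability $O(n^{-1/2})=o(w)$. Hence $p\risk(\psi)\le(2-\sqrt2+o(1))\,cKw$. Let $\eta\to0$ and note that $2(2-\sqrt2)^2=12-8\sqrt2$.

\emph{Lower bound.} Let $\psi$ be optimal, so that $\risk(\psi)=O(w)$. Choose $H$ with $w\ll H\ll1$, and consider the two stretches $|s/n\mp\Delta|\le H$. Since the risk is $o(H)$, the rule passes from $o(1)$ to $1-o(1)$ within each stretch.

Write $\partial\psi(s)=\psi(s+1)-\psi(s-1)$. Pinsker's inequality and the constraint give $\sum(\partial\psi)^2=O(\rho n/p)=o(1)$ on the stretches. All increments there are thus uniformly small. Fix $\varepsilon>0$ and keep only the steps at which $\psi\in[\varepsilon,1-\varepsilon]$. Such a step contributes $(1+o(1))(K/n)(1-\Delta^2)(\partial\psi)^2/\{8\psi(1-\psi)\}$ to $p\,\I(\psi)$. It contributes at least $(1-o(1))(K/n)\min(\psi,1-\psi)$ to $p\risk(\psi)$. By the Cauchy--Schwarz inequality,
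\[
\rho\cdot p\risk(\psi)\ge(1-o(1))\frac{K^2(1-\Delta^2)}{8n^2}\Big(\sum\frac{|\partial\psi|}{\sqrt{\max(\psi,1-\psi)}}\Big)^2 .
\]
The sum is at least $2\int_\varepsilon^{1-\varepsilon}\max(u,1-u)^{-1/2}du-o(1)$. As $\varepsilon\to0$, the integral tends to $4-2\sqrt2$. Since $(4-2\sqrt2)^2/2=12-8\sqrt2$, the claim follows. \qed

\subsection{Proofs of Theorem~\ref{thm:alg}(2), (3) and Corollary~\ref{cor:power}}
Work on the event $\mathcal E$ from \eqref{eq:good}. A selected window $(t,t')$ has positive score, and
\[
\{j:T_j\ge t'\}\subset\hat\Rel\subset\{j:T_j>t\}.
\]
Any window with score at least $2m_0$ is selected if it is reached. The order of the search therefore gives (3).

By \eqref{eq:W2}, every $j\in\hat\Rel$ satisfies $G(T_j)\le q|\hat\Rel|/(pH_p)$. We now follow \citet{BY}. Put $f(u)=1/(\lceil upH_p/q\rceil\vee1)$ for $u\le q/H_p$, and $f(u)=0$ otherwise. On $\mathcal E$ we have $\FDP\le\sum_{j\notin\Rel}f(G(T_j))$. The function $f$ is nonincreasing, and $\PR(G(T_j)\le u)\le u$ for $j\notin\Rel$. Each term thus has expectation at most $\int_0^1f=q/p$. This proves (2).

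For the corollary we may assume that some $|\theta_j|$ exceeds $\Delta+4w$. Take the largest window contained in $\frac n{2r}[\Delta+w,\Delta+3w]$. For large $C$ its length is at least $nw/(2r)$, and $2m_0\le nw/(4r)$. By \eqref{eq:hoe}, $\|U-\theta\|_\infty\le w/2$ with probability at least $1-\delta$.

On this event, and with $m=2m_0$, every index counted in \eqref{eq:W1} satisfies $\Delta<|\theta_j|\le\Delta+4w$. So \eqref{eq:W1} holds if $C\ge32r^2$. Every $j$ with $|\theta_j|>\Delta+4w$ has $T_j\ge t'+2m_0$. Since $G(t)\le2e^{-2\ell}$ and $q\ge\delta$, the right side of \eqref{eq:W2} is at most one. The window thus has score at least $2m_0$, and (3) applies. \qed

\subsection{Proof of Theorem~\ref{thm:phase}}
We have $v\to0$. Uniformly for bounded $x$ and $y$,
\begin{equation}\label{eq:kl}
n\kl(\Delta+xv,\Delta+yv)=\{(x-y)^2+o(1)\}\log p .
\end{equation}

\paragraph{Part (1).}
Since $\gamma>\gamma^*$, we can choose $0<x<x'<\sqrt\gamma$ with
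\[
x^2>\max(\beta,1-\lambda),\qquad(\sqrt\gamma-x')^2>1-\beta-\lambda .
\]
Consider the window nearest to $\frac n2[\Delta+xv,\Delta+x'v]$, and note that $m_0=o(nv)$. By \eqref{eq:hoe} and \eqref{eq:kl}, the expected number of null statistics above $t-2m_0$ is at most $p^{1-x^2+o(1)}$. The expected number of relevant statistics below $t'+2m_0$ is at most $k\,p^{-(\sqrt\gamma-x')^2+o(1)}$. Both are polynomially smaller than $p^\lambda$, and the second is $o(k)$.

The right side of \eqref{eq:W1} is $p^{\lambda+o(1)}$, and that of \eqref{eq:W2} is $p^{1-x^2+o(1)}=o(k)$. By Markov's inequality, with probability tending to one the window has score at least $2m_0$ and all but $o(k)$ relevant statistics lie above it. This holds uniformly on $\mathcal P_\gamma$. Theorem~\ref{thm:alg} completes the argument.

\paragraph{Part (2), Step 1: the prior.}
Let $\xi_1,\dots,\xi_p$ be independent Bernoulli variables with mean $k/p$. Draw the records from
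\[
P_\xi(x)\propto P_0(x)\exp\Big(J\sum_j\xi_jh_j(x)\Big).
\]
In setting (a), $P_0$ makes the pairs independent, with balanced signs and sign correlation $\Delta$. We put $J=\operatorname{artanh}(\Delta+\sqrt\gamma v)-\operatorname{artanh}\Delta$. Then $\theta_j=\Delta+\xi_j\sqrt\gamma v$, and the covariance of $h$ is at most $I$. Let $\mathcal G_j$ be the sure event.

In setting (b), $P_0$ is uniform and $J=\operatorname{artanh}(\Delta+\sqrt\gamma v)$. Then $P_\xi$ is a ferromagnetic Ising model on the random graph $\xi$. Put $D=(1\vee dk/p)\log^2p$. Let $\mathcal G_j$ be the event that the graph without edge $j$ has all degrees at most $D-1$. By Chernoff's bound, all $\mathcal G_j$ hold simultaneously with probability tending to one. Since $\beta>(1-\lambda)/2$, the product $JD$ tends to zero polynomially in $p$.

Suppose that $\mathcal G_j$ holds. In a ferromagnetic Ising model without external field, the correlation of two spins is nonnegative \citep{Gri}. It is at most the sum of $(\tanh J)^{\text{length}}$ over the self-avoiding paths joining them \citep{Fis}. For $\xi_j=0$, the correlation $m_j=\theta_j$ therefore satisfies
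\[
0\le m_j\le\sum_{l\ge2}D^{l-1}J^l=o(n^{-1/2}).
\]
For $\xi_j=1$ we get $\theta_j=\tanh(J+\operatorname{artanh}m_j)$.

Next, the Glauber dynamics has spectral gap at least $(1-JD)/d$ \citep[Theorems 13.1 and 15.1]{LP}. For large $p$ this means $\Var f\le2\sum_u\E\Var(f\mid x_{-u})$ for every $f$. We apply this inequality twice, as in \citet{GLP}. A linear form with coefficient vector $c$ has mean zero, and hence second moment at most $2\|c\|_2^2$. For a symmetric array $(c_{uu'})$ it follows that
\[
\Var\sum_{u<u'}c_{uu'}x_ux_{u'}\le2\sum_u\E\Big(\sum_{u'\ne u}c_{uu'}x_{u'}\Big)^2\le8\sum_{u<u'}c_{uu'}^2 .
\]

In both settings we have shown that, uniformly on $\mathcal G_j$,
\begin{equation}\label{eq:prior}
\operatorname{Cov}(h)\preceq8I,\qquad\theta_j=\Delta+(\xi_j\sqrt\gamma+o(1))v .
\end{equation}
Moreover, with probability tending to one, $P_\xi\in\mathcal P_\gamma$ and $\Rel=\{j:\xi_j=1\}$.

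\paragraph{Step 2: a reduction.}
Replace the output by $\emptyset$ whenever $|\hat\Rel|>k\log p$. This preserves privacy, and on $\mathcal P_\gamma$ it increases $\FDP+\FNP$ by at most $2/\log p$. Let $A_j$ be the indicator of $j\in\hat\Rel$. Let $\pi_j^0$ and $\pi_j^1$ be the probabilities of $A_j=1$ given $\xi_{-j}$ and $\xi_j=0$ or $\xi_j=1$. Then
\begin{equation}\label{eq:size}
p^{-1}\sum_j\E\pi^0_j\le p^{-\beta+o(1)} .
\end{equation}
It suffices to show that $p^{-1}\sum_j\E\pi_j^1\to0$. Indeed, the expected number of true discoveries is then $o(k)$, and $\FNP\to1$ in probability under the prior.

If $\lambda\ge1-\beta$, then $\gamma<\beta$ and privacy is not needed. On $\mathcal G_j$ and under $\xi_j=1$, the log-likelihood ratio of $\xi_j=1$ against $\xi_j=0$ has mean $(\gamma+o(1))\log p$ and variance $O(\log p)$. Hence $\pi_j^1\le p^{(\gamma+\beta)/2}\pi_j^0+o(1)$, and \eqref{eq:size} applies. From now on let $\lambda<1-\beta$.

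\paragraph{Step 3: there is no thin window.}
Since $\gamma<\gamma^*$, the open intervals $\{x^2<1-\lambda\}$ and $\{(\sqrt\gamma-x)^2<1-\lambda-\beta\}$ cover $[0,\sqrt\gamma]$. So there are $\varepsilon,c>0$ such that
\begin{equation}\label{eq:valley}
\max\{1-x^2,\ 1-\beta-(\sqrt\gamma-x)^2\}\ge\lambda+2c\qquad\text{for }-\varepsilon\le x\le\sqrt\gamma+\varepsilon .
\end{equation}
Let $s_0$ and $s_1$ be the possible values of $S_j$ nearest to $n(\Delta-\varepsilon v)$ and $n(\Delta+(\sqrt\gamma+\varepsilon)v)$. Let $\mathcal S$ be the set of possible values of $S_j'$ between them, so that $|\mathcal S|=O(nv)$. Define
\[
f_j(s)=\E\big[\tfrac12(1-\theta_j^2)\mathbf 1\{S'_j=s\}\bigm|\xi_{-j}\big].
\]
By Stirling's formula, a sum of $N$ independent signs with mean $t$ takes each possible value $s$ with probability at least $(2N)^{-1/2}\exp\{-N\kl(s/N,t)\}$. Combine this with \eqref{eq:kl}, \eqref{eq:prior} and \eqref{eq:valley}. For large $p$ we obtain
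\begin{equation}\label{eq:dens}
f_j(s)\ge p^{\lambda+c-1}/\sqrt n\qquad\text{on }\mathcal G_j,\text{ for all }s\in\mathcal S .
\end{equation}

\paragraph{Step 4: tracing.}
The statistic $S_j$ is sufficient for $\xi_j$ when $\xi_{-j}$ is known. Hence $\psi_j(s)=\PR(A_j=1\mid S_j=s,\xi)$ does not depend on $\xi_j$. Let $K_j(s)\in[0,1]$ be the probability of $S_j>s$ under $\xi_j=1$ minus that under $\xi_j=0$, given $\xi_{-j}$. On $\mathcal G_j$ we have $S_j\in[s_0,s_1]$ with probability $1-o(1)$ under both values of $\xi_j$. Summation by parts gives, on $\mathcal G_j$,
\begin{equation}\label{eq:parts}
\pi_j^1-\pi_j^0=\sum_{s\in\mathcal S}K_j(s)\{\psi_j(s+1)-\psi_j(s-1)\}+o(1).
\end{equation}
By \eqref{eq:exch},
\[
\E[A_j(Y_j-\theta_j)\mid\xi,S'_j=s]=\tfrac12(1-\theta_j^2)\{\psi_j(s+1)-\psi_j(s-1)\}.
\]
Define the weights $g_j=\mathbf 1_{\mathcal G_j}\mathbf 1\{S'_j\in\mathcal S\}K_j(S'_j)/f_j(S'_j)$. They do not depend on the record $X_I$. The last two displays show that
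\[
\sum_j\E[\pi_j^1-\pi_j^0]=\E\sum_jg_jA_j(Y_j-\theta_j)+o(p).
\]
On $\mathcal G_j$ we have $\PR(S'_j=s\mid\xi_{-j})=O(f_j(s))$. Together with \eqref{eq:dens} this gives
\[
\E|g_j|=O(nv),\qquad\E g_j^2\le n\,p^{1-\lambda-c+o(1)} .
\]
Apply Lemma~\ref{lem:leak}(2) conditionally on $\xi$, $I$ and the other records. Its covariance condition holds by \eqref{eq:prior} unless $g=0$. Since $n\rho=p^{\lambda+o(1)}$ and $\delta\le1/n$, we obtain
\[
\E\sum_jg_jA_j(Y_j-\theta_j)\le8\big(\rho n\,p^{2-\lambda-c+o(1)}\big)^{1/2}+O(\delta pnv)=o(p).
\]
Thus $p^{-1}\sum_j\E[\pi_j^1-\pi_j^0]\le o(1)$. This bound did not use the truncation in Step~2, so it holds for every private procedure. Together with \eqref{eq:size} it completes the proof. \qed

\end{document}
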